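\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newtheorem*{theorem*}{Theorem}
\newtheorem*{MainTheor}{Main Theorem}
\newtheorem*{proposition*}{Proposition}
\newtheorem{theorem}{Theorem}\renewcommand{\thetheorem}{\thesubsection}
\newtheorem{lemma}{Lemma}\renewcommand{\thelemma}{\thesubsection}
\newtheorem{proposition}{Proposition}\renewcommand{\theproposition}{\thesubsection}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Dif}{Dif}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Kos}{Kos}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
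\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hoch}{\widehat{\mathrm{Hoch}}}
\newcommand{\Cycl}{\widehat{\mathrm{Cycl}}}
\newcommand{\HH}{\widehat{\mathrm{HH}}}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\tf}{\tilde f}

\title{Riemann-Roch-Hirzebruch theorem for differential operators on singular spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

\begin{abstract}
Feigin, Losev and Shoikhet expressed the super-trace of a differential operator in a vector bundle on a compact complex manifold as the integral of its class in a completed Hochschild homology. They assumed that the Euler characteristic is non-zero, and this assumption was removed by Engeli and Felder and by Ramadoss. We prove the formula for every coherent sheaf on every compact complex space, and for differential operators along an arbitrary holomorphic self-map. The completed Hochschild homology is the homology of the set of fixed points in the support of the sheaf. An isolated fixed point contributes an explicit residue.

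The last section treats cyclic homology and lists some questions which we leave open.
\end{abstract}

\section*{Introduction}
\subsection*{}
Let $X$ be a compact complex space. It may be singular and non-reduced, and it need not embed in a manifold. Let $\F$ be a coherent sheaf on $X$, let $f\colon X\to X$ be a holomorphic map, and let $D\colon f^{-1}\F\to\F$ be a differential operator along $f$ (Section 1.1). For $f=\Id$ this is a differential operator in the sense of Grothendieck. The composition $H^i(X,\F)\to H^i(X,f^{-1}\F)\to H^i(X,\F)$ is an endomorphism $H^i(D)$ of a finite-dimensional space. We want to compute
\begin{equation}
\str(D)=\sum_i(-1)^i\Tr H^i(D)
\end{equation}
from local data.

Suppose first that $X$ is a connected manifold of dimension $n$, that $\F$ is a vector bundle and that $f=\Id$. The completed Hochschild complex of the sheaf of differential operators is then quasi-isomorphic to $\C_X[2n]$ [BG], [Wo]. Hence $D$ has a class $[D]\in H^{2n}(X)$. Feigin, Losev and Shoikhet [FLS] conjectured that $\str(D)=\int_X[D]$, and proved this when $\chi(\F)\ne0$. The conjecture was settled by Engeli and Felder [EF], who also represent $[D]$ by an explicit form, and by Ramadoss [R1], [R2]. Felder and Tang [FT] extended the formula to elements $f$ of a compact group acting on a manifold with finite isotropy groups. They also treated those operators on an orbifold which come from its charts. As they point out, an orbifold can have further operators in the sense of Grothendieck, and their formula does not cover these.

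Here we prove the formula with no assumption on $X$, $\F$, $f$ or $D$.

\subsection*{The main idea}
Write $\Phi$ for the set of fixed points of $f$, and put
\[
S=\Phi\cap\supp\F .
\]
The group $H^{2n}(X)$ is replaced by $H_0(S)=H_0(S,\C)$. The integral becomes the degree $\int\colon H_0(S)\to\C$, and $\C_X[2n]$ becomes the topological dualizing complex $\omega_S$.

The algebra of differential operators has to be replaced by a dg algebra. To construct it we pass to a thin tube $Y\subset X\times\C^N$ around the graph of a smooth embedding $X\to\mathbb{R}^N$. The tube is a Stein space fibred in balls over $X$, so it embeds in an affine space even when $X$ embeds in no manifold. There we resolve the relative de Rham complex of $\F$ by a finite complex $P$ of vector bundles, and we lift $f$. We call such data a {\it model}. The differential operators in $P$ form a dg algebra, and the operators along the lift of $f$ form a bimodule over it. Their completed Hochschild complex $\Hoch(P)$ is a complex of sheaves on $\Phi$, with hypercohomology $\HH_\bullet(P)$.

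The operator $D$ has a class $\langle D\rangle\in\HH_0(P)$. By Morita invariance, the skyscraper sheaf at a point $x\in S$ also has a class $e_x$, supported at $x$. Both classes are defined by homological algebra, without any trace.

\begin{theorem*}
For every model there is a unique isomorphism
\[
\vartheta\colon\Hoch(P)\longrightarrow\omega_S
\]
in the derived category of sheaves such that $\vartheta(e_x)=[x]$ for all $x\in S$. In particular $\HH_{-k}(P)\simeq H_k(S)$ for all $k$.
\end{theorem*}

Put $[D]=\vartheta\langle D\rangle\in H_0(S)$. Let $\nu_C(D)$ be the coefficient of $[D]$ at a connected component $C$ of $S$.

\begin{MainTheor}
Let $X$ be any compact complex space, $\F$ a coherent sheaf, $f\colon X\to X$ a holomorphic map and $D\colon f^{-1}\F\to\F$ a differential operator along $f$. The class $[D]$ does not depend on the model, the number $\nu_C(D)$ depends only on the germ of $(X,\F,f,D)$ along $C$, and
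\begin{equation}\label{main}
\str(D)=\int[D]=\sum_C\nu_C(D).
\end{equation}
\end{MainTheor}

For a vector bundle on a manifold and $f=\Id$ one can take $P=\F$, and (\ref{main}) is the formula conjectured in [FLS]. The operators on orbifolds left aside in [FT] are covered too, since they act in a coherent sheaf on the underlying complex space. For an isolated fixed point we compute $\nu_x(D)$ as a residue in Theorem 4.2.

The plan of the proof comes from [FLS]: we extend the super-trace to $\HH_0$ and compare it with the integral. In [FLS] the comparison is made on the identity operator, which is why $\chi(\F)\neq0$ is needed. We make it on a skyscraper sheaf, whose super-trace is always $1$. No Riemann-Roch theorem is used.

Several earlier results are close to ours. Schapira and Schneiders [SS] and Guillermou [Gu] prove index and Lefschetz formulas for $\cD$-modules on complex manifolds. These apply to the module induced by $\F$ when $X$ lies in a manifold to which $f$ extends. In the algebraic category, Ben-Zvi and Nadler [BN] identify the Hochschild homology of the category of $\cD$-modules with Borel-Moore homology and prove trace formulas. The dg algebra of operators on a singular affine variety is studied by Yang [Y]. For operators of order zero see [To], [BFQ], [Le]. Our tube is an analytic version of Jouanolou's trick [J], based on Grauert's neighbourhoods of totally real sets [Gra]; on manifolds such tubes were used in index theory in [BM]. The argument with local cohomology in Section 2.3 follows an idea of Dwyer and Greenlees [DG].

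\section{Differential operators and Stein models}
All signs follow the Koszul rule. A {\it Stein compact} is a compact set with a basis of Stein neighbourhoods. By Cartan's Theorem B, an increasing union of coherent sheaves has no higher cohomology on a Stein compact. We also use Siu's theorem [Si]: a locally closed Stein subspace of a complex manifold has a basis of Stein neighbourhoods.

\subsection{Operators along a map}
Let $h\colon X_0\to X$ be a holomorphic map of complex spaces, and let $\F$, $\F_0$ be coherent sheaves on $X$, $X_0$. Denote by $J^k\F$ the sheaf of $k$-jets of $\F$. A {\it differential operator along $h$} is a $\C$-linear map $h^{-1}\F\to\F_0$ which is locally the jet map $h^{-1}\F\to h^*J^k\F$ followed by an $\cO_{X_0}$-linear map. These operators form a sheaf $\Dif_h(\F,\F_0)$ on $X_0$. We omit $h$ when it is the identity.

For trivial bundles on manifolds the operators are the finite sums $\sum c_\alpha h^*\partial^\alpha$. Operators can be composed and multiplied externally. The sheaf $\Dif_h$ does not change if $X_0$ and $X$ are embedded as closed subspaces in larger spaces and $h$ is extended. If $X=M$ is a manifold, with sheaf of differential operators $\cD_M$, then
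\begin{equation}\label{dif}
\Dif_h(\F,\F_0)=\mathcal{H}om_{h^{-1}\cO_M}\bigl(h^{-1}\F,\ \F_0\otimes h^*\cD_M\bigr).
\end{equation}

In particular, differential operators $\F\to\F_0$ on $M$ are the same as morphisms of right $\cD_M$-modules $\F\otimes_\cO\cD_M\to\F_0\otimes_\cO\cD_M$ [Sa]. Consider bounded complexes of coherent sheaves on $M$ in which the differentials and morphisms are differential operators. We call a morphism a {\it $\cD$-quasi-isomorphism} if it becomes a quasi-isomorphism after applying $\otimes_\cO\cD_M$. It then also becomes one after applying $\otimes_\cO L$, for any left $\cD_M$-module $L$ flat over $\cO$. Indeed, $(\F\otimes_\cO\cD_M)\otimes^{\mathbb L}_{\cD_M}L=\F\otimes_\cO L$.

\subsection{Presentations}
\begin{definition}
A {\it presentation} of a coherent sheaf $\F$ on a complex space $X$ consists of:
\begin{itemize}
\item[1)] an open subspace $Y\subset X\times\C^N$, with projection $\pi\colon Y\to X$, and a closed embedding of $Y$ in a complex manifold $M$;
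\item[2)] a bounded complex $P$ of holomorphic vector bundles on $M$ whose differentials are differential operators;
\item[3)] a $\cD$-quasi-isomorphism $\varepsilon\colon P\to\Omega_\F$. Here $\Omega_\F=(\F\boxtimes\Omega^\bullet_{\C^N})|_Y$, with the de Rham differential $d_w$ in the coordinates $w$ of $\C^N$.
\end{itemize}
A {\it map of presentations} over $h\colon X_0\to X$ is a holomorphic map $q\colon M_0\to M$ which restricts to a map of complex spaces $Y_0\to Y$ with $\pi q=h\pi_0$.
\end{definition}

By the relative Poincar\'e lemma, $P$ is a resolution of $\pi^{-1}\F$. A finite free resolution of $\F$ in a local embedding of $X$ is a presentation with $N=0$.

\begin{lemma}
{\rm(i)} Let $Y\subset M$ be as in 1), with $M$ Stein. Then $(P,\varepsilon)$ exists near any compact subset $K$ of $M$.

{\rm(ii)} Take a presentation and a point $y\in Y$. Let $X\subset\C^e$ be a minimal local embedding at $\pi(y)$, and let $R$ be a finite free resolution of $\F$ on $\C^e$. Let $z\colon M\to\C^e$ be any local holomorphic extension of $\pi$. Then $z$ is part of a coordinate system $(z,t,w)$ at $y$ in which $Y=X\times\{0\}\times\C^N$. Near $y$ the complex $P$ is homotopy equivalent, by differential operators, to
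\begin{equation}\label{nf}
R\boxtimes\Kos(t)\boxtimes\Omega^\bullet_{\C^N},
\end{equation}
where $\Kos(t)$ is the Koszul complex. The equivalence is compatible with $\varepsilon$ up to homotopy.
\end{lemma}

\begin{proof}
(i) Replace $K$ by its holomorphically convex hull, which is a Stein compact. Suppose we have a $\cD$-quasi-isomorphism $P_{>j}\to\Omega_\F^{>j}$ near $K$, with cone $G$. Theorem A and the syzygy theorem give a finite resolution $E\to\Omega^j_\F$ by vector bundles near $K$. By (\ref{dif}) the complex $\Dif(E,G)$ is exact, and by Theorem B so is its complex of sections over $K$. Hence the map $E[-j-1]\to\Omega_\F^{>j}$ given by $d_w$ lifts to $P_{>j}$ up to homotopy. Take the cone of the lift as $P_{\ge j}$, and continue by descending induction.

(ii) Extend the functions $w$ to $M$. The map $(z,w)$ restricts to a minimal embedding of $Y$, so it is a submersion at $y$. Complete it to a coordinate system by functions $t$. After subtracting functions of $(z,w)$, we may assume that $t$ lies in the ideal of $Y$. This gives the coordinates. The natural map from (\ref{nf}) to $\Omega_\F$ is an $\cO$-linear resolution in each form degree, hence a $\cD$-quasi-isomorphism. So $P$ and (\ref{nf}) induce bounded complexes of finite free $\cD_{M,y}$-modules which map quasi-isomorphically to the same complex. They are therefore homotopy equivalent over it. The equivalence involves finitely many germs, so it holds near $y$.
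\end{proof}

Away from $Y$ the complex $P\otimes\cD_M$ is exact, so $P$ is locally contractible by differential operators. Together with (ii), this shows that an external product of presentations is a presentation of the external product of the sheaves.

\subsection{Operators between presentations}
\begin{lemma}
Let $q\colon M_0\to M$ be a map over $h$ between presentations $P_0$ of $\F_0$ and $P$ of $\F$.

{\rm(i)} The cohomology sheaves of $\Dif_q(P,P_0)$ vanish off $Y_0$. On $Y_0$ they are locally inverse images of sheaves on $X_0$. They vanish in negative degrees, and the action on $\mathcal H^0(P)$ gives
\[
\mathcal H^0\Dif_q(P,P_0)=\pi_0^{-1}\Dif_h(\F,\F_0).
\]

{\rm(ii)} Let $h=\Id$ and $\F_0=\F$, and let $u\in\Dif_q(P,P_0)$ be a cocycle lifting $\Id_\F$. For any maps of presentations $q'\colon M\to M'$ and $q''\colon M''\to M_0$, composition with $u$ gives quasi-isomorphisms
\[
q^{-1}\Dif_{q'}(P',P)\to\Dif_{q'q}(P',P_0),\qquad
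\Dif_{q''}(P_0,P'')\to\Dif_{qq''}(P,P'')
\]
along $Y_0$ and $Y''$ respectively.
\end{lemma}

\begin{proof}
(i) Off $Y_0$ the complex $P_0$ is locally contractible. At a point of $Y_0$, apply Lemma 1.2(ii) to $P$. Pull-back of functions along $z$ maps $R$ to (\ref{nf}). This gives a cocycle $j\in\Dif_z(R,P)$ lifting $\Id_\F$. Consider
\begin{equation}\label{chain}
\Dif_q(P,P_0)\xrightarrow{\varepsilon_0\circ}\Dif_q(P,\Omega_{\F_0})
\xrightarrow{\circ j}\Dif_{zq}(R,\Omega_{\F_0})
\longleftarrow\pi_0^{-1}\Dif_h(R,\F_0).
\end{equation}
The first arrow is a quasi-isomorphism by (\ref{dif}), since $q^*\cD_M$ is flat over $\cO_{M_0}$.

For the second arrow we may assume that $P$ is (\ref{nf}). Its source is then its target tensored with $\C[\partial_t,\partial_w]$ and an exterior algebra. Right composition with $\partial_{w_i}$ is multiplication by $\partial_{w_i}$. Right composition with $t_i$ is the derivative with respect to the variable $\partial_{t_i}$, because $t_i\circ q$ annihilates $\Omega_{\F_0}$. The Koszul complex of these operators on $\C[\partial_t,\partial_w]$ has cohomology $\C$, in degree zero, and $\circ j$ is the projection to it. Filtering by the degrees in $R$ and $\Omega_{\F_0}$, we see that $\circ j$ is a quasi-isomorphism.

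On $Y_0$ the map $zq=h\pi_0$ is constant along the fibres of $\pi_0$. So the third arrow is a quasi-isomorphism by the relative Poincar\'e lemma. Finally, $\Dif_h(R,\F_0)$ lives in degrees $\ge0$, and its $\mathcal H^0$ is $\Dif_h(\F,\F_0)$ by (\ref{dif}). All the arrows are compatible with the action on sections of $\F$.

(ii) Let $q^*$ be the pull-back of relative forms. The cocycles $\varepsilon_0u$ and $q^*\varepsilon$ both lift $\Id_\F$, so they are locally homotopic by the proof of (i). Thus in the terms of (\ref{chain}), left composition with $u$ becomes composition with $q^*$. This is the identity on the last term of (\ref{chain}), which proves the first assertion.

For the second, choose $z$ and $j$ for $P$. Apply Lemma 1.2(ii) to $P_0$ with the map $zq$, and let $j_0$ be the resulting cocycle. By (i), $uj$ is locally homotopic to $j_0$. Right compositions with $j$ and $j_0$ are quasi-isomorphisms by (\ref{chain}). Hence so is right composition with $u$.
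\end{proof}

\subsection{Models}
From now on $X$, $\F$, $f$ are as in the Introduction.

\begin{definition}
A {\it model} over an open set $U\subset X$ consists of a presentation of $\F|_U$, a smooth section $\gamma(x)=(x,g(x))$ of $\pi\colon Y\to U$, and a map of presentations $\tf$ over $f$. The map $\tf$ is defined near $\gamma(U\cap\Phi)$ in $M$ and fixes this set pointwise.
\end{definition}

For example, a local embedding of $X$, a finite free resolution of $\F$ and any extension of $f$ form a model near a fixed point, with $N=0$. We call it a {\it chart}.

\begin{theorem}
There is a model over $X$ with the following properties.
\begin{itemize}
\item[\rm(i)] $Y=Y_r:=\{(x,w):|w-g(x)|<r\}$, the manifold $M$ is open in $\C^m$, and $\tf$ is defined near all of $\Gamma=\gamma(X)$.
\item[\rm(ii)] Every coherent sheaf on $X$ has a presentation with the same $Y\subset M$.
\item[\rm(iii)] If $C\subset X$ is compact and $g'$ is a smooth map from a neighbourhood of $C$ to $\C^{N'}$, then the graph of $(g,g')$ over $C$ is a Stein compact in $X\times\C^{N+N'}$.
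\end{itemize}
\end{theorem}

We call it a {\it Stein model}.

\begin{proof}
Choose finitely many local embeddings $\iota_i\colon U_i\to\C^{m_i}$, and smooth real functions $\rho_i$ with compact supports in $U_i$ and no common zero. Put
\[
g=(\rho_i,\ \rho_i\operatorname{Re}\iota_i,\ \rho_i\operatorname{Im}\iota_i)_i\colon X\to\mathbb{R}^N\subset\C^N.
\]
This map is injective. Near a point where $\rho_i\ne0$ it extends to an immersion of an open subset of $\C^{m_i}$.

Let $\chi\ge0$ be a smooth function on $\mathbb{R}^N$ which vanishes exactly on $g(C)$, and to infinite order. Put $\psi=|w-g|^2+|w'-g'|^2+\chi\circ g$. At a zero of $\psi$, its Levi form on a tangent vector $(\zeta,v,v')$ of the ambient space is
\[
|v-\partial g(\zeta)|^2+|\bar\partial g(\bar\zeta)|^2+|v'-\partial g'(\zeta)|^2+|\bar\partial g'(\bar\zeta)|^2 .
\]
As $g$ is a real immersion, $\bar\partial g(\bar\zeta)\ne0$ for $\zeta\ne0$. So the form is positive definite. For small $\eta$ the function $1/(\eta-\psi)$ is therefore a strictly plurisubharmonic exhaustion of the neighbourhood $\{\psi<\eta\}$ of the graph. By Narasimhan's theorem [Na] this neighbourhood is Stein. This proves (iii). Taking $C=X$ and $N'=0$, we see that all thin tubes are Stein.

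Fix a Stein tube $Y_{r_0}$. Its embedding dimension is bounded, so it is a closed subspace of some $\C^m$ [Wi]. Take $r<r_0$ and a bounded open set $M\subset\C^m$ with $M\cap Y_{r_0}=Y_r$. Lemma 1.2(i) gives (ii).

It remains to lift $f$. Choose holomorphic functions $s_1,\dots,s_l$ on $Y_{r_0}$ which vanish on $\pi^{-1}\Phi$ and have no other common zero on $\Gamma$. The continuous map $v=g\circ f-g$ on $\Gamma$ vanishes where $s=0$. So it is the uniform limit, as $\eta\to0$, of
\[
\sum_js_j\,\frac{\bar s_jv}{|s|^2+\eta}.
\]
Since $w$ embeds $\Gamma$ in $\mathbb{R}^N$, polynomials in $w$ are dense in the continuous functions on $\Gamma$. Hence there are polynomial maps $h_j$ with $|v-\sum s_jh_j(w)|<r$ on $\Gamma$. The holomorphic map
\[
(x,w)\mapsto\Bigl(f(x),\ w+\sum_js_j(x,w)h_j(w)\Bigr)
\]
sends a thin Stein tube into $Y_r$ and fixes the points over $\Phi$. By Siu's theorem and Theorem B, its $m$ coordinates extend to a neighbourhood of $\Gamma$ in $\C^m$. This extension is $\tf$.
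\end{proof}

\section{The completed Hochschild complex}
\subsection{The definition}
We complete tensor products by the rule
\[
\Dif_{q_1}(P_1,P_1')\hot\Dif_{q_2}(P_2,P_2')=\Dif_{q_1\times q_2}(P_1\boxtimes P_2,P_1'\boxtimes P_2').
\]
In other words, the coefficients may be arbitrary holomorphic functions of both groups of variables.

Given a model, put $\cA=\Dif(P,P)$ and $\cA_f=\Dif_{\tf}(P,P)$. Restrict $\cA_f\hot\cA^{\hot p}$ to the points $(\gamma(x),\dots,\gamma(x))$ with $x\in\Phi$, and regard it as a complex of sheaves on $\Phi$. A product of two neighbouring factors is computed by differentiating and substituting variables. So the Hochschild differential extends to the completion, and we obtain the complex
\[
\Hoch(P)=\bigoplus_{p\ge0}\cA_f\hot\cA^{\hot p}[p].
\]
For a model over $X$ we put $\HH_{-k}(P)=\bH^{-k}(\Phi,\Hoch(P))$. By Lemma 1.3(i), the operator $D$ defines a class in $\bH^0(\Phi,\cA_f)$. Its image in $\HH_0(P)$ is $\langle D\rangle$.

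The filtration by $p$ is increasing and exhaustive. Hence a map of such complexes is a quasi-isomorphism as soon as it is one for each $p$ with the internal differential. We use this repeatedly.

\begin{remark}
For a bundle on a manifold take $N=0$, $M=X$, $P=\F$ and $\tf=f$. The Dolbeault resolution of $\cA$ is then the dg algebra of [FLS]. Our completion is by germs along the diagonal, the second of the three listed in [FLS, Section 3.2].
\end{remark}

\subsection{Change of the model}
\begin{proposition}
Let $P_1$, $P_2$ belong to two models over neighbourhoods of a compact set $C\subset\Phi$. Near $C$, the complexes $\Hoch(P_1)$ and $\Hoch(P_2)$ are joined by a chain of quasi-isomorphisms which matches the classes $\langle D\rangle$.

Suppose that $Q_1$, $Q_2$ present another sheaf on the same manifolds, near one point of $C$. Near this point the chain extends to a chain for $P_i\oplus Q_i$, which contains a chain for $Q_i$.
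\end{proposition}

\begin{proof}
Let $M_3$ belong to a Stein model. The fibre product $Y_1\times_XY_2\times_XY_3$ is locally closed in $M_1\times M_2\times M_3$. Give it the product section and the product lift of $f$. By Theorem 1.4(iii) and Siu's theorem, the image of $C$ under this section is a Stein compact in the product manifold. By Lemma 1.2(i) we get a model near $C$ which projects to both given ones.

We may therefore assume that there is a map of presentations $q\colon M_1\to M_2$ over $\Id$, with $q\gamma_1=\gamma_2$ and $q\tf_1=\tf_2q$, and that $\gamma_1(C)$ is a Stein compact. By Lemma 1.3(i) and Theorem B, there is a cocycle $u\in\Dif_q(P_2,P_1)$ near $\gamma_1(C)$ lifting $\Id_\F$. The triangular operators in the cone of $u$ form a dg algebra and a bimodule:
\[
\cT=\cA_1\oplus\Dif_q(P_2,P_1)[-1]\oplus\cA_2,\qquad
\cT_f=\cA_{1,f}\oplus\Dif_{q\tf_1}(P_2,P_1)[-1]\oplus\cA_{2,f}.
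\]
Complete their tensor products summand by summand. The projections to the first and last summands map the resulting Hochschild complex to $\Hoch(P_1)$ and to $\Hoch(P_2)$.

The kernel of each projection of $\cT$ or $\cT_f$ is, up to a shift, the cone of composition with $u$ on one side. Fix $p$, and apply the projection to one tensor factor at a time. At each step the kernel has a finite filtration whose quotients are cones of composition with $u\boxtimes\Id$ between product presentations. These cones are exact by Lemma 1.3(ii). So both maps are quasi-isomorphisms.

The two diagonal entries of a degree zero cocycle of $\cT_f$ induce the same operator in $\F$. Hence the classes $\langle D\rangle$ correspond. For the last assertion, repeat the construction for $Q_i$ on the same manifolds, and take the direct sum of the cocycles $u$.
\end{proof}

\subsection{The local computation}
We need two known results.

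The first is the theorem of Hopkins and Neeman [Ne, Lemma 1.2]. If $P$ and $K$ are perfect complexes over a commutative Noetherian ring and $\supp K\subset\supp P$, then $K$ lies in the thick subcategory generated by $P$.

To state the second, let $\varphi=(\varphi_1,\dots,\varphi_l)$ be holomorphic functions on a manifold $M$ of dimension $m$, with zero set $V$. Put
\[
\cC(\varphi)=\bigotimes_i\bigl(\cO\to\cO[1/\varphi_i]\bigr),
\]
a complex in degrees $0,\dots,l$. Grothendieck's comparison theorem [Gro, Theorem 2] says that $\Omega^\bullet_M[1/\varphi_i]$ computes the derived direct image of the constant sheaf from $\{\varphi_i\neq0\}$. Applying it to all products of the $\varphi_i$ gives
\begin{equation}\label{groth}
\Omega^\bullet_M\otimes\cC(\varphi)[2m]\simeq R\Gamma_V\C_M[2m]=\omega_V .
\end{equation}

\begin{theorem}
{\rm(i)} In the derived category, $\Hoch(P)$ is locally isomorphic to $\omega_S$, extended by zero.

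{\rm(ii)} If $P'$ presents a sheaf $\F'$ on the same manifold and $\supp\F'\subset\supp\F$, then $\Hoch(P)\to\Hoch(P\oplus P')$ is a quasi-isomorphism.
\end{theorem}

\begin{proof}
By Proposition 2.2 we may work in a chart $M\subset\C^m$, so that $P$ is an $\cO$-linear free resolution. All sheaves below are restricted to $\Phi$, embedded diagonally in the powers of $M$. Write $\cD=\cD_M$, $\cD_f=\Dif_{\tf}(\cO,\cO)$ and $\cD^e=\cD\hot\cD^{op}$.

Consider the bar complex
\[
T=\bigoplus_{p\ge0}\Dif(P,\cO)\hot\cA^{\hot p}\hot\Dif(\cO,P)[p].
\]
Let $y'$ be the variable of the first factor and $y$ that of the last one. The outer actions make $T$ a complex of $\cD^e$-modules, and composition defines a map $\mu\colon T\to\cD$. The $p$-th summand is a direct sum of copies of $\cD^e\otimes_{\cO_{M^2}}\cO_{M^{p+2}}$. So $T$ is an increasing union of bounded complexes of flat $\cD^e$-modules.

As an $\cO_{M^2}$-module, $\cD_f$ is a union of coherent sheaves supported on the graph of $\tf$. Tensoring such a sheaf with $\cO_{M^{p+2}}$ adds holomorphic dependence on the $p$ middle variables. Therefore
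\begin{equation}\label{tens}
\Hoch(P)=\cD_f\otimes_{\cD^e}T=\cD_f\otimes^{\mathbb L}_{\cD^e}T .
\end{equation}

Let $\varphi$ be local equations of $\supp\F$, and let $\cC=\cC(\varphi(y'))$. We claim that both maps
\begin{equation}\label{cell}
T\longleftarrow\cC\otimes_\cO T\xrightarrow{\ \mu\ }\cC\otimes_\cO\cD
\end{equation}
are quasi-isomorphisms. This can be checked on stalks.

The complex $P[1/\varphi_i]$ is contractible. Right composition with a contraction, in the first factor, contracts each summand of $T[1/\varphi_i]$ for the internal differential. The same holds after inverting a product of the $\varphi_i$. This proves the claim for the left arrow.

For the right arrow, note that $P\otimes_\cO\Dif(P,\cO)=\cA$. So $P\otimes_\cO T$ is the completed bar resolution of the left $\cA$-module $\Dif(\cO,P)=P\otimes_\cO\cD$. Inserting $1$ as a new first factor contracts the augmented bar complex. Thus $P\otimes_\cO\mathrm{Cone}(\mu)$ is exact. The perfect complexes $K$ over the local ring for which $K\otimes_\cO\mathrm{Cone}(\mu)$ is exact form a thick subcategory. By the Nullstellensatz and the theorem of Hopkins and Neeman, it contains the dual of the Koszul complex of $\varphi_1^k,\dots,\varphi_l^k$ for every $k$. The direct limit of these duals is $\cC$. The claim follows.

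The supports of $\F$ and $\F\oplus\F'$ are equal. So (\ref{cell}), with the same $\cC$, shows that $T(P)\to T(P\oplus P')$ is a quasi-isomorphism. With (\ref{tens}) this proves (ii).

Localization can be moved from one factor of a tensor product to the other. Hence (\ref{tens}) and (\ref{cell}) give
\[
\Hoch(P)\simeq(\cD_f\otimes_\cO\cC)\otimes^{\mathbb L}_{\cD^e}\cD .
\]
Assign to an operator its Cauchy kernel:
\begin{equation}\label{cauchy}
c\,\tf^*\partial^\alpha\ \longmapsto\ \frac{\alpha!\,c(y)}{\prod_i(y_i'-\tf_i(y))^{\alpha_i+1}} .
\end{equation}
This identifies $\cD_f$ with the only non-zero cohomology sheaf of $\cC(y'-\tf(y))[m]$. The commutators with the $i$-th coordinate and with $\partial_i$ become the operators $y_i-y'_i$ and $\partial_{y_i}+\partial_{y'_i}$.

These $2m$ elements of $\cD^e$ commute, and their symbols form a regular sequence. Their Koszul complex is therefore a free resolution of $\cD$. So $\Hoch(P)$ is quasi-isomorphic to their Koszul complex on $\cC\bigl(y'-\tf(y),\varphi(y')\bigr)[m]$. The terms of this last complex are flat over $\cO_{M^2}$. Hence the Koszul complex of $y-y'$ restricts it to the diagonal $y=y'=z$. The remaining $m$ operators become $\partial/\partial z_i$, and give the de Rham complex shifted by $m$. Thus
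\[
\Hoch(P)\simeq\Omega^\bullet_M\otimes\cC\bigl(z-\tf(z),\varphi(z)\bigr)[2m].
\]
The common zero set of $z-\tf(z)$ and $\varphi$ is $S$. Now (i) follows from (\ref{groth}).
\end{proof}

\subsection{The class of a point}
Let $x\in S$. Near $\gamma(x)$ choose a presentation $Q$ of the skyscraper sheaf $\C_x$ on the same manifold. Since $f(x)=x$, there is a natural operator $1_x\colon f^{-1}\C_x\to\C_x$ of order zero. The cohomology of $\Hoch(Q)$ is supported at $x$. In the diagram
\[
\Hoch(Q)\longrightarrow\Hoch(P\oplus Q)\longleftarrow\Hoch(P)
\]
the right arrow is a quasi-isomorphism by Theorem 2.3(ii). So $\langle1_x\rangle$ defines a class
\[
e_x\in\bH^0_{\{x\}}(\Hoch(P)).
\]
A chain from Proposition 2.2 sends the class defined by any $Q_1$ to the class defined by any $Q_2$. Hence $e_x$ does not depend on $Q$, and these chains preserve it.

\section{The trace on the completed complex}
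In this section we fix a Stein model and extend the super-trace to $\HH_0(P)$.

\subsection{Shrinking the tube}
Choose $\delta<r$ with $\tf(\Gamma)\subset Y_\delta$. The space $X$ is triangulable, hence an absolute neighbourhood retract. So after shrinking $M$ around $Y$, we can extend $\pi$ to a continuous map $\varpi\colon M\to X$. Choose an open set $O$ and a compact set $B$ with
\[
O\subset B\subset M,\qquad O\cap Y=Y_\delta,\qquad B\cap Y=\overline{Y_\delta}.
\]

\begin{lemma}
Let $W$ be a manifold, and let $G$ be a bounded complex of sheaves on $M\times W$. Suppose that its cohomology sheaves vanish off $Y\times W$ and are locally constant along the fibres of $Y\times W\to X\times W$. Then the restriction
\[
R(\varpi\times\Id)_*(G|_{B\times W})\longrightarrow R(\varpi\times\Id)_*(G|_{\Gamma\times W})
\]
is an isomorphism. The same holds over any locally closed subset of $X\times W$.
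\end{lemma}

\begin{proof}
Use proper base change. On a fibre of the first map, the cohomology sheaves are supported on a closed ball and are constant there. The fibre of the second map is the centre of this ball.
\end{proof}

\subsection{Construction of the trace}
For the rest of Section 3 we replace $\cA$, $\cA_f$ and their completed products by their Dolbeault resolutions. They act in the complex $E$ of smooth $(0,\bullet)$-forms with values in $P$.

Let $\cK$ be the complex of smooth kernels $k(y,y')$ of operators in $E$. It is the Dolbeault complex of $P\boxtimes(P^*\otimes\Omega^m_M)[m]$, where $P^*$ has the transposed differential. Let $\cK'$ be the same complex with distribution coefficients. Both are $\cA$-bimodules. The Schwartz kernel defines a map of bimodules from $\cA_f$ to the part of $\cK'$ supported on the graph of $\tf$.

Let $\cK_p$ be the completion of $\cK\otimes\cA^{\otimes p}$ in which the coefficients are smooth in all the variables $(y,y',z_1,\dots,z_p)$. In $\cK'_p$ we allow coefficients which are locally smooth functions of the $z_i$ with values in one Sobolev space of distributions in $(y,y')$. This condition makes the substitutions $z_1=y'$ and $z_p=y$ legitimate.

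The inclusion $\cK_p\subset\cK_p'$ is a quasi-isomorphism. To see this, filter so that only $\bar\partial$ in $(y,y')$ remains. A properly supported parametrix of this Dolbeault complex acts on Sobolev spaces and is pseudolocal. So it acts on the sheaf $\cK'_p/\cK_p$ and contracts it.

For $L=B$ or $L=\Gamma$, restrict $\cK_p$ to the set
\[
\{(y,y',z_1,\dots,z_p)\in L\times O\times B^p:\ \varpi y=\varpi y'=\varpi z_1=\dots=\varpi z_p\},
\]
and take the direct image with proper supports to $X$. The substitutions in the Hochschild differential are closed embeddings between these sets, since $L$ and $O$ lie in $B$. So we get a Hochschild complex $\mathrm C(L,\cK)$ of sheaves on $X$, and likewise $\mathrm C(L,\cK')$. Define $\mathrm C(B)$ in the same way from the restriction of $\cA_f\hot\cA^{\hot p}$ to
\[
\{(\gamma(x),z_1,\dots,z_p):\ x\in\Phi,\ z_i\in B,\ \varpi z_i=x\}.
\]

All these complexes consist of soft sheaves. As $X$ is compact and of finite dimension, global sections compute their hypercohomology. There are maps
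\begin{equation}\label{zig}
\Hoch(P)\longleftarrow\mathrm C(B)\longrightarrow\mathrm C(\Gamma,\cK')\longleftarrow\mathrm C(B,\cK).
\end{equation}
The outer ones are restrictions, and the middle one takes the Schwartz kernel of the first factor. It is well defined because the graph of $\tf$ meets $\{y\in\Gamma,\ \varpi y=\varpi y'\}$ exactly in the points $(\gamma(x),\gamma(x))$ with $x\in\Phi$.

For $k\in\Gamma(X,\mathrm C(B,\cK))$ of degree zero, let $k_0$ be its component with $p=0$. Its restriction to the diagonal has compact support in $O$. Put
\[
\Str(k)=\int_O\str k_0(y,y).
\]
The signs are those for which $\Str$ gives the super-trace of an operator whose kernel has compact support in $O\times O$.

\begin{lemma}
The outer maps in (\ref{zig}) are quasi-isomorphisms, and $\Str$ vanishes on coboundaries.
\end{lemma}

\begin{proof}
For the left map apply Lemma 3.1 to the variables $z_1,\dots,z_p$ in turn. Its hypothesis holds by Lemma 1.3(i) for the product presentation.

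For the right map use the quasi-isomorphism $\cK_p\subset\cK_p'$, and apply Lemma 3.1 to the variable $y$. In this variable $\cK_p$ is the Dolbeault complex of an external product with $P$. Off $Y$ the complex $P$ is locally contractible, and near $Y$ it is homotopy equivalent to (\ref{nf}). So the hypothesis follows from the Poincar\'e lemma in $w$ with holomorphic parameters.

By integration by parts, $\Str$ vanishes on the image of the internal differential. For the Hochschild differential it suffices, by a partition of unity, to consider $\kappa(y,y',z)\partial^\alpha\in\cK_1$ with $P$ trivialized. Its two faces are
\[
\partial_y^\alpha\kappa\,|_{z=y}\qquad\text{and}\qquad(-\partial_{y'}-\partial_z)^\alpha\kappa\,|_{z=y'} .
\]
The vector fields $\partial_{y_i}+\partial_{y'_i}+\partial_{z_i}$ are tangent to the diagonal. So on the diagonal the two expressions differ by derivatives of compactly supported terms, and have the same integral. The super-trace accounts for the order of the matrix factors.
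\end{proof}

Thus (\ref{zig}) and $\Str$ define a linear functional
\[
\widehat{\str}\colon\HH_0(P)\to\C .
\]
The construction is compatible with the inclusion of $P$ as a direct summand of another presentation.

\subsection{The value on an operator}
\begin{theorem}
$\widehat{\str}\langle D\rangle=\str(D)$.
\end{theorem}

\begin{proof}
By Lemma 1.3(i), $D$ lifts to a Dolbeault cocycle $a\in\cA_f$ defined near all of $\Gamma$. Since $\tf(\Gamma)\subset O$, its kernel is a cocycle $k_a\in\Gamma_c(\Gamma\times O,\cK')$. As in Lemma 3.2, the map
\[
\Gamma_c(B\times O,\cK)\to\Gamma_c(\Gamma\times O,\cK')
\]
is a quasi-isomorphism. So $k_a$ is cohomologous to the restriction of a smooth cocycle $k\in\Gamma_c(B\times O,\cK)$. Restricting this relation to $\{\varpi y=\varpi y'\}$ gives
\[
\widehat{\str}\langle D\rangle=\Str(k).
\]

Let $V=\Gamma(B,E)$, the complex of germs along $B$. The kernel $k$ defines an endomorphism of $V$. The complex $E$ is a soft resolution of $\pi^{-1}\F$, and so is its version $E'$ with distribution coefficients. Hence $V$ and $\Gamma(\Gamma,E')$ both compute $H^\bullet(X,\F)$, compatibly with restriction.

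The map $a\colon V\to\Gamma(\Gamma,E')$ induces $H^\bullet(D)$, because it comes from a map of resolutions lifting $D$, and $\tf$ covers $f$. This map is homotopic to $k$ followed by restriction. So $k$ also induces $H^\bullet(D)$.

It remains to show that $\Str(k)$ is the super-trace of $k$ on cohomology. Choose $\rho\in C_c^\infty(O)$ equal to $1$ near the support of $k$ in $y'$. Factor $k=\beta\alpha$, where $\alpha\colon V\to L^2(O,E)$ is multiplication by $\rho$ and $\beta$ is given by the kernel $k$. The operator $\alpha\beta$ has a smooth kernel with compact support. So it is of trace class, with super-trace $\Str(k)$.

For $\lambda\ne0$, the maps $\alpha$ and $\beta$ identify the kernels of $(k-\lambda)^n$ and $(\alpha\beta-\lambda)^n$, and also their cokernels. By the Riesz theory of compact operators, $V=V_\lambda\oplus V'_\lambda$, where $V_\lambda$ and $V'_\lambda$ are the kernel and the image of $(k-\lambda)^n$ for large $n$. Both are subcomplexes, $V_\lambda$ is finite-dimensional, and $k-\lambda$ is invertible on $V'_\lambda$. Hence $H^\bullet(V_\lambda)$ is the generalized $\lambda$-eigenspace of $H^\bullet(D)$.

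By Lidskii's theorem [Sim], the trace of a trace class operator is the absolutely convergent sum of its eigenvalues. Therefore
\[
\Str(k)=\sum_{\lambda\ne0}\lambda\sum_i(-1)^i\dim V^i_\lambda
=\sum_{\lambda\ne0}\lambda\sum_i(-1)^i\dim H^i(V_\lambda)=\str(D).\qedhere
\]
\end{proof}

\section{The integral formula}
\subsection{Proof of the Main Theorem}
We use the following properties of the dualizing complex of the compact triangulable space $S$ [KS, Chapters III and VIII].
\begin{itemize}
\item[1)] $\bH^{-k}(S,\omega_S)=H_k(S)$, and $\bH^0_{\{x\}}(\omega_S)$ is spanned by $[x]$.
\item[2)] $R\mathcal{H}om(\omega_S,\omega_S)=\C_S$.
\item[3)] For $G$ with bounded cohomology, composition with $\int$ identifies $\Hom(G,\omega_S)$ with the dual of $\bH^0(S,G)$.
\end{itemize}

Take a Stein model first. By Theorem 2.3(i), the cohomology of $\Hoch(P)$ is bounded and supported on $S$. So by 3) there is a morphism $\vartheta\colon\Hoch(P)\to\omega_S$ with
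\begin{equation}\label{int}
\widehat{\str}=\int\circ\,\vartheta .
\end{equation}

Let $x\in S$. By Theorem 1.4(ii), the sheaf $\C_x$ has a presentation $Q$ on all of $M$. The functionals $\widehat{\str}$ for $P$ and for $Q$ are restrictions of the one for $P\oplus Q$. Theorem 3.3, applied to $\C_x$, gives
\[
\widehat{\str}(e_x)=\str(1_x)=1 .
\]
Hence $\vartheta(e_x)=[x]$.

By Theorem 2.3(i) and 2), near $x$ the morphism $\vartheta$ is a constant multiple of an isomorphism. The constant is not zero, since $\vartheta(e_x)\neq0$. So $\vartheta$ is an isomorphism. By 2), any other isomorphism differs from it by a locally constant factor. The condition on the classes $e_x$ forces this factor to be $1$.

Proposition 2.2 with $C=\Phi$ transports $\vartheta$ to any other model over $X$, and preserves $\langle D\rangle$ and all $e_x$. This proves the Theorem of the Introduction, and shows that $[D]$ does not depend on the model.

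Let $C$ be a component of $S$. The space $\bH^0(C,\Hoch(P))$ is one-dimensional, and for any $x\in C$ we have
\begin{equation}\label{nu}
\langle D\rangle|_C=\nu_C(D)\,e_x .
\end{equation}
By Proposition 2.2 this relation holds in every model over a neighbourhood of $C$. So $\nu_C(D)$ depends only on the germ along $C$. Finally, (\ref{main}) follows from (\ref{int}) and Theorem 3.3.\qed

\subsection{Isolated fixed points}
Let $x\in S$ be an isolated fixed point of $f$. Embed the germ $(X,x)$ in $(\C^m,0)$.

The map $f$ has an extension $\tf$ for which $0$ is an isolated fixed point. Indeed, add to any extension a sum $\sum\varphi_ja_j$, where the $\varphi_j$ generate the ideal of $X$ and $a_j\in\C^m$. By Sard's theorem, for generic $a_j$ all fixed points outside $X$ are non-degenerate. Then no fixed component of positive dimension passes through $0$.

Choose such an extension and a finite free resolution $P$ of $\F$. By Lemma 1.3(i), $D$ lifts to a chain map $\sum_\alpha c_\alpha(z)\tf^*\partial^\alpha$ of $P$, with matrix coefficients $c_\alpha$.

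\begin{theorem}
In terms of the Grothendieck residue,
\[
\nu_x(D)=\sum_\alpha\alpha!\ \Res_0\left[\frac{\str c_\alpha(z)\ dz_1\wedge\dots\wedge dz_m}{(z_1-\tf_1(z))^{\alpha_1+1},\dots,(z_m-\tf_m(z))^{\alpha_m+1}}\right].
\]
\end{theorem}

\begin{proof}
For a scalar operator in $\cD_f$, restrict its kernel (\ref{cauchy}) to the diagonal and take the residue. This functional vanishes on commutators with $z_i$, whose kernels restrict to zero. It vanishes on commutators with $\partial_i$, whose kernels restrict to derivatives. So it is a functional on $\cD_f\otimes_{\cD^e}\cD$. Compose it with the map
\[
\Id\otimes\mu\colon\Hoch(P)=\cD_f\otimes_{\cD^e}T\to\cD_f\otimes_{\cD^e}\cD,
\]
which for $p=0$ is the super-trace of matrices. We get a functional $\ell$ on $\mathcal H^0(\Hoch(P))_x$, compatible with direct sums. Its value on $\langle D\rangle$ is the right-hand side of the formula. By (\ref{nu}) it suffices to show that $\ell(e_x)=1$.

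Resolve $\C_x$ by $Q=\Kos(z)$, and write $\tf(z)=A(z)z$ with a holomorphic matrix $A$. Then $1_x$ lifts to $\Lambda^\bullet(A^t)\tf^*$, whose super-trace is $\det(1-A)\tf^*$. Since $z-\tf(z)=(1-A)z$, the transformation law for residues gives
\[
\ell(e_x)=\Res_0\left[\frac{\det(1-A)\,dz}{(1-A)z}\right]=\Res_0\left[\frac{dz}{z}\right]=1.\qedhere
\]
\end{proof}

\begin{remark}
Let $X$ be the cuspidal cubic $z_2^2=z_1^3$ in $\mathbb{P}^2$, and let $\F=\cO_X$. Take $f=(\lambda^2z_1,\lambda^3z_2)$ with $\lambda^2,\lambda^3\ne0,1$, and $D=f^*\circ(2z_1\partial_1+3z_2\partial_2)$. The cusp contributes
\[
\lambda\frac{d}{d\lambda}\,\frac{1-\lambda^6}{(1-\lambda^2)(1-\lambda^3)}=\frac{\lambda}{(1-\lambda)^2}-\lambda,
\]
and the point at infinity contributes $-\lambda/(1-\lambda)^2$. The sum is $-\lambda$. Indeed, $D$ acts by $0$ on $H^0(X,\cO_X)$ and by $\lambda$ on the line $H^1(X,\cO_X)$.
\end{remark}

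\section{The case of cyclic homology}
Let $f=\Id$ and $\tf=\Id$, so that $S=\supp\F$. Cyclic permutations act on germs along the diagonal. So the completed tensor powers of $\cA$ form the usual cyclic bicomplex. Denote its total complex by $\Cycl(P)$. The next statement extends the computation in [FLS, Section 4].

\begin{proposition*}
There is an isomorphism $\Cycl(P)\simeq\bigoplus_{j\ge0}\omega_S[2j]$. Hence
\[
\bH^{-k}(X,\Cycl(P))\simeq H_k(S)\oplus H_{k-2}(S)\oplus\cdots.
\]
\end{proposition*}

\begin{proof}
The odd columns of the bicomplex are contractible. So $\Cycl(P)$ has an exhaustive increasing filtration with quotients $\Hoch(P)[2j]\simeq\omega_S[2j]$. By induction, the obstruction to splitting off the $j$-th quotient lies in the sum over $i<j$ of the groups
\[
\Hom(\omega_S[2j],\omega_S[2i+1])=H^{2i+1-2j}(S,\C).
\]
These groups vanish. The sum of the splittings is the required isomorphism.
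\end{proof}

We have not identified the higher components of the class of the identity operator in cyclic homology. We expect them to form the Todd class of $\F$ constructed by Levy [Le], up to normalization.

Two other questions are left open. One is whether the numbers $\nu_C(D)$ are compatible with direct images under holomorphic maps which intertwine the self-maps. The other is to find, on a singular component $C$ of positive dimension, an explicit density for $\nu_C(D)$ like the one given in [EF] for manifolds.

\end{document}
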